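\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmax}{\R_{\max}}
\newcommand{\zero}{\varepsilon}
\newcommand{\uvector}{\mathrm{e}}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\newcommand{\bracket}[2]{\langle#1\mid #2\rangle}
\DeclareMathOperator{\pol}{pol}

\title{A short proof of the tropical bipolar theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the max-plus bipolar theorem of Gaubert and Katz,
which describes the sets of linear inequalities that are polars of tropical
cones. We regard such a set as a pre-order, and we observe that the gauge
of this pre-order relative to any finite vector is a max-plus linear form.
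The separation theorem follows at once. The same argument shows that the
bipolar is the topological closure when the pre-order is not closed.
We then deduce the case of equalities from that of inequalities.
\end{abstract}

\maketitle

\section{Introduction}

In the max-plus, or tropical, semiring $\rmax=\R\cup\{-\infty\}$, the sum
of $a$ and $b$ is $a\oplus b:=\max(a,b)$ and their product is $a+b$.
These operations act entrywise on vectors. A {\em max-plus convex cone},
or {\em cone} for short, is a set $V\subset\rmax^n$ such that
\[
x,z\in V\; ,\; \lambda,\mu\in\rmax \implies
(\lambda+x)\oplus(\mu+z)\in V \; .
\]

Max-plus convexity goes back to the work of Zimmermann~\cite{zimmermann}
on discrete optimization. It was developed by Litvinov, Maslov and
Shpiz~\cite{LMS} within idempotent analysis, by Cohen, Gaubert, Quadrat and
Singer~\cite{CGQ,CGQS} in connection with discrete event systems and
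abstract convexity, and by Develin and Sturmfels~\cite{DS} within tropical
geometry.

Since there is no subtraction, a max-plus linear inequality has two sides,
and it is encoded by a pair of vectors. Let us write
$\bracket{x}{f}:=\max_i(x_i+f_i)$. Gaubert and Katz~\cite{GK} associated
with $V\subset\rmax^n$ and with $W\subset(\rmax^n)^2$ the sets
\begin{align*}
V^\circ&:=\set{(f,g)\in(\rmax^n)^2}
{\bracket{x}{f}\leq\bracket{x}{g},\;\forall x\in V}\; ,\\
W^\diamond&:=\set{x\in\rmax^n}
{\bracket{x}{f}\leq\bracket{x}{g},\;\forall (f,g)\in W}\; .
\end{align*}
They called $V^\circ$ the {\em polar} of $V$. Their main result
is the following.

\begin{theorem}[Bipolar, {\cite[Th.~1]{GK}}]\label{bipolar}
The polars of the cones of $\rmax^n$ are exactly the sets
$W\subset(\rmax^n)^2$ which are closed and have these three properties:
\begin{itemize}
\item[(i)] $W$ is a cone,
\item[(ii)] $W$ contains $(f,g)$ whenever $f\leq g$,
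\item[(iii)] $W$ contains $(f,h)$ whenever it contains $(f,g)$ and $(g,h)$.
\end{itemize}
\end{theorem}

The difficulty is to separate such a set $W$ from a pair $(s,t)\notin W$ by
a linear form. In~\cite[\S4]{GK} this is done by studying the map
$g\mapsto\bar g:=\sup\set{f}{(f,g)\in W}$. Its values may have entries equal
to $+\infty$, so $(\bar g,g)$ need not lie in $W$. One therefore shows that
suitable truncations of this pair lie in $W$ (Corollary~4 there), derives
two residuation properties (Lemmas~3 and~4), and controls $\bar g$ along a
decreasing sequence (Lemma~5). We know of no other proof. In particular,
Akian, Allamigeon, Gaubert and Sergeev~\cite{AAGS}, who refine the theorem
by means of signed tropical numbers, quote it from~\cite{GK}.

The proof given here needs none of these steps. We raise $t$ slightly to a
finite vector $h$ such that $(s,h)\notin W$, and we consider the {\em gauge}
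\begin{equation}\label{gauge}
p(f):=\inf\set{\lambda\in\R}{(f,\lambda+h)\in W}\; .
\end{equation}
It follows directly from (i)--(iii) that $p$ is a max-plus linear form, and
this form separates $(s,t)$ from $W$. The details make up the proof of
Theorem~\ref{SepPol} below, which relies on no earlier result. Topology
enters only in the choice of $h$. For this reason we obtain a little more
than Theorem~\ref{bipolar}: if $W$ satisfies (i)--(iii) but is not closed,
then $(W^\diamond)^\circ$ is its closure.

The ingredients have a history. Replacing $t$ by a larger finite vector
is an idea of~\cite{GK}, and a similar perturbation appears in~\cite{CGQS}.
Formula~\eqref{gauge} is an additive form of the Minkowski functional.
Functions of this type were used for nonlinear separation by Gerth and
Weidner~\cite{GW}, and by Mart\'{\i}nez-Legaz, Rubinov and Singer~\cite{MRS}
in their study of downward sets. When $W$ is the natural order of an
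idempotent space, \eqref{gauge} is the linear functional $h^*$
of~\cite{LMS}. In utility theory, measuring a pre-order along a ray is
Wold's method (see~\cite{BM}), and Voorneveld~\cite{voorneveld}
characterized the total pre-orders given by a Leontief function, that is,
by a single min-times linear form. Our contribution is the observation that
the gauge of the pre-order $W$ suffices to prove Theorem~\ref{bipolar}.

Gaubert and Katz also considered the {\em orthogonal} $V^\bot$ and the set
$W^\top$, which are defined like $V^\circ$ and $W^\diamond$ with $=$ in
place of $\leq$.

\begin{theorem}[Biorthogonal, {\cite[Th.~2]{GK}}]\label{biorthogonal}
The orthogonals of the cones of $\rmax^n$ are exactly the closed cones
$W\subset(\rmax^n)^2$ which are equivalence relations on $\rmax^n$.
\end{theorem}

This is the version used in~\cite{DGKL} to design observers for discrete
event systems. It is proved in~\cite{GK} in parallel with
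Theorem~\ref{bipolar}. In Section~\ref{SecCong} we reduce it to the case of
inequalities. The results of~\cite[\S3]{GK} on complete semirings are
neither needed nor discussed here.

\section{Preliminaries}

We set $\zero:=-\infty$, and we use the same symbol for the vector with all
entries $-\infty$. The vector $\uvector_i$ has entry $0$ in position $i$ and
$\zero$ elsewhere. A {\em linear form} is a map $p:\rmax^n\to\rmax$ such that
$p(f\oplus g)=p(f)\oplus p(g)$ and $p(\mu+f)=\mu+p(f)$ for all
$f,g\in\rmax^n$ and $\mu\in\rmax$. As $f=\oplus_i(f_i+\uvector_i)$, every
linear form can be written as
\begin{equation}\label{form}
p(f)=\bracket{y}{f}\; ,\quad\text{where } y_i:=p(\uvector_i)\; .
\end{equation}

We give $\rmax$ the topology for which $\exp:\rmax\to[0,+\infty)$ is a
homeomorphism, and its powers the product topology. The closure of a set $W$
is denoted by $\overline W$.

Following~\cite{GK}, we call {\em polar cone} any set $W\subset(\rmax^n)^2$,
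closed or not, with properties (i)--(iii). We then write $f\preceq g$ for
$(f,g)\in W$, so that $\preceq$ is a pre-order which extends $\leq$.
It satisfies
\begin{align}
f\preceq g&\iff \mu+f\preceq\mu+g\qquad(\mu\in\R)\; ,\label{shift}\\
f\oplus f'\preceq g&\iff f\preceq g\;\text{ and }\;f'\preceq g\; .
\label{join}
\end{align}
Indeed, \eqref{shift} holds because the cone $W$ is stable under the scalars
$\mu$ and $-\mu$. In~\eqref{join}, the implication from left to right follows
from $f,f'\leq f\oplus f'$, and the converse from
$(f,g)\oplus(f',g)=(f\oplus f',g)$.

The bracket is linear, monotone and continuous in each argument.
Hence $V^\circ$ is a closed polar cone for every $V\subset\rmax^n$, and
$W^\diamond$ is a cone for every $W\subset(\rmax^n)^2$.

\section{Separation theorem for polar cones}

When $W$ is closed, the next statement is~\cite[Th.~8]{GK}.

\begin{theorem}\label{SepPol}
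For every polar cone $W\subset(\rmax^n)^2$ and every pair
$(s,t)\notin\overline W$, there is a vector $y\in W^\diamond$ such that
$\bracket{y}{s}>\bracket{y}{t}$.
\end{theorem}

\begin{proof}
The vector $h\in\R^n$ with entries $h_i:=\max(t_i,-1/\delta)+\delta$ tends to
$t$ as $\delta\downarrow0$. Since $(s,t)\notin\overline W$, we can fix
$\delta>0$ such that $s\not\preceq h$. For $f\in\rmax^n$, let
\[
\Lambda(f):=\set{\lambda\in\R}{f\preceq\lambda+h}
\quad\text{ and }\quad p(f):=\inf\Lambda(f)\; .
\]
As $h$ is finite, $f\leq\lambda+h$ for large $\lambda$, so $\Lambda(f)$ is
nonempty and $p(f)\in\rmax$. By (ii) and~(iii), $\Lambda(f)$ is an upper
subset of $\R$. By~\eqref{join}, \eqref{shift} and (ii), respectively,
\[
\Lambda(f\oplus g)=\Lambda(f)\cap\Lambda(g)\; ,\quad
\Lambda(\mu+f)=\mu+\Lambda(f)\;\;(\mu\in\R)\; ,\quad
\Lambda(\zero)=\R\; .
\]
Taking infima, and noting that any two upper subsets of $\R$ are nested, we
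see that $p$ is a linear form. By~\eqref{form}, $p=\bracket{y}{\cdot}$ for
some $y\in\rmax^n$.

If $f\preceq g$, then $\Lambda(g)\subset\Lambda(f)$ by (iii), and so
$p(f)\leq p(g)$. This means that $y\in W^\diamond$. Finally,
$t\leq-\delta+h$ gives $p(t)\leq-\delta$, whereas $0\notin\Lambda(s)$ gives
$p(s)\geq0$.
\end{proof}

The bipolar theorem is an immediate consequence.

\begin{theorem}\label{Closure}
Every polar cone $W\subset(\rmax^n)^2$ satisfies
$(W^\diamond)^\circ=\overline W$.
\end{theorem}

\begin{proof}
The set $(W^\diamond)^\circ$ is closed and contains $W$. By
Theorem~\ref{SepPol}, it contains no pair outside $\overline W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bipolar}]
We noted above that every set $V^\circ$ is a closed polar cone. Conversely,
by Theorem~\ref{Closure}, a closed polar cone $W$ is the polar of the cone
$W^\diamond$.
\end{proof}

\begin{remark}
For a given $h$, our separating vector is the same as that of~\cite{GK}.
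Indeed, $f\preceq h$ implies $f_i+\uvector_i\preceq h$, so that
\[
\bar h_i=\sup\set{\mu\in\R}{\mu+\uvector_i\preceq h}
=-p(\uvector_i)=-y_i\; .
\]
The saving comes from defining the form $p$ on all vectors at once, instead
of starting from its coefficients. Its monotonicity is then just
transitivity, and we never need to know whether a supremum is attained or
how it depends on $h$.
\end{remark}

For $U\subset(\rmax^n)^2$, let $\pol(U)$ be the smallest polar cone
containing $U$. It consists of the inequalities which can be derived from
$U$ and from the pairs $f\leq g$ in finitely many steps, by linear
combinations and transitivity. The next corollary shows that a single passage
to the limit, made at the end, yields all the other consequences of $U$.

\begin{corollary}\label{Generated}
Every set $U\subset(\rmax^n)^2$ satisfies
$(U^\diamond)^\circ=\overline{\pol(U)}$.
\end{corollary}

\begin{proof}
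For $x\in\rmax^n$, the polar cone $\{x\}^\circ$ contains $U$ if, and only if,
it contains $\pol(U)$. Thus $U^\diamond=\pol(U)^\diamond$, and
Theorem~\ref{Closure} applies.
\end{proof}

\begin{example}
We take the data used in~\cite[\S4]{GK} to show that $\bar t$ does not
provide a closed separating set. Let $W=V^\circ$, where $V$ is generated by
\[
a=(2,0,3)^T,\quad b=(2,1,0)^T,\quad c=(2,4,0)^T,\quad d=(0,\zero,\zero)^T,
\]
and let $s=(1,\zero,\zero)^T$ and $t=(\zero,0,2)^T$. The choice $\delta=1$
gives $h=(0,1,3)^T$, and $s\not\preceq h$ because
$\bracket{d}{s}=1>0=\bracket{d}{h}$. The relation $f\preceq\lambda+h$ can be
tested on the generators, so $p(f)$ is the maximum of
$\bracket{v}{f}-\bracket{v}{h}$ over $v\in\{a,b,c,d\}$. Therefore,
\[
y=(-6+a)\oplus(-3+b)\oplus(-5+c)\oplus d=(0,-1,-3)^T\; ,
\]
and indeed $\bracket{y}{s}=1>-1=\bracket{y}{t}$.
\end{example}

\section{Separation theorem for congruences}\label{SecCong}

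A {\em congruence} is a cone $W\subset(\rmax^n)^2$ which is an equivalence
relation on $\rmax^n$. We then write $f\sim g$ for $(f,g)\in W$. The usual
way of ordering a semilattice, applied modulo $W$, turns a congruence into a
polar cone.

\begin{lemma}\label{Reduction}
If $W$ is a closed congruence, then $W':=\set{(f,g)}{f\oplus g\sim g}$ is a
closed polar cone. Moreover, $f\sim g$ if, and only if, both $(f,g)$ and
$(g,f)$ belong to $W'$.
\end{lemma}

\begin{proof}
The set $W'$ is the preimage of $W$ under the continuous linear map
$(f,g)\mapsto(f\oplus g,g)$, so it is a closed cone. It satisfies (ii)
because $\sim$ is reflexive. Since $W$ is a cone containing the diagonal, we
may add the same vector to both sides of an equivalence. Hence, if
$f\oplus g\sim g$ and $g\oplus h\sim h$, then
\[
f\oplus h\sim f\oplus g\oplus h\sim g\oplus h\sim h\; ,
\]
which proves (iii). For the same reason, $f\sim g$ implies
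$f\sim f\oplus g\sim g$, and the converse holds by transitivity.
\end{proof}

We can now recover~\cite[Th.~9]{GK}.

\begin{theorem}\label{SepCong}
For every closed congruence $W\subset(\rmax^n)^2$ and every pair
$(s,t)\notin W$, there is a vector $y\in W^\top$ such that
$\bracket{y}{s}\neq\bracket{y}{t}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Reduction}, one of the pairs $(s,t)$ and $(t,s)$ lies outside
the closed polar cone $W'$. Theorem~\ref{SepPol} then gives
$y\in(W')^\diamond$ with $\bracket{y}{s}\neq\bracket{y}{t}$. If $f\sim g$,
both $(f,g)$ and $(g,f)$ lie in $W'$, and so $\bracket{y}{f}=\bracket{y}{g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{biorthogonal}]
By the linearity and continuity of the bracket, every set $V^\bot$ is a
closed congruence and every set $W^\top$ is a cone. The inclusion
$W\subset(W^\top)^\bot$ always holds, and by Theorem~\ref{SepCong} it is an
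equality when $W$ is a closed congruence.
\end{proof}

By Theorem~\ref{Closure}, the closure of a polar cone is a polar cone. Our
last example shows that congruences behave differently.

\begin{example}
For $f,g\in\rmax^2$, let $f\sim g$ mean that $f$ and $g$ have the same
largest entry and attain it at the same set of indices. This defines a
congruence $W$, because these two data for a linear combination are
determined by the coefficients and by the same data for the vectors combined.
For all $\delta>0$ we have $\uvector_1\sim(0,-\delta)^T$ and
$(-\delta,0)^T\sim\uvector_2$, so $\overline W$ contains
$(\uvector_1,\uvector_1\oplus\uvector_2)$ and
$(\uvector_1\oplus\uvector_2,\uvector_2)$. However, the neighborhood
$\set{(f,g)}{f_1>f_2,\;g_1<g_2}$ of $(\uvector_1,\uvector_2)$ does not meet
$W$. Thus $\overline W$ is not transitive, and it is strictly smaller than
$(W^\top)^\bot$.
\end{example}

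\end{document}
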